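\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}
\def\nt{\noindent}

\begin{document}

\title[A short proof of rescaled expansiveness]{A short proof of rescaled expansiveness for multisingular hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
X. Wen and L. Wen showed that a $C^1$ vector field on a closed manifold is rescaling expansive on each of its multisingular hyperbolic sets. We give a short self-contained proof of this theorem, including its quantitative part. The proof rests on one first-order expansion of the flow, which holds uniformly on the whole manifold, and on a cone argument. It uses no flowboxes, sectional Poincar\'e maps, invariant foliations or fixed point theorems.
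\end{abstract}

\maketitle

\section{Introduction}

A system is expansive when distinct orbits cannot stay close to each other forever. For flows this was made precise by Bowen-Walters \cite{BW}, who compare two orbits after a change of time. Komuro \cite{Kom} adapted their notion to the geometrical Lorenz attractor, and Araujo-Pacifico-Pujals-Viana \cite{APPV} verified Komuro's property for singular hyperbolic attractors in dimension three. X. Wen and L. Wen \cite{WW} proposed to measure the distance between orbits in units of the flow speed, a scale that goes back to Liao \cite{L} (see also Gan-Yang \cite{GY}).

Throughout, $X$ is a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $\varphi_t$ and tangent flow $\Phi_t=d\varphi_t$. We abbreviate $x_t=\varphi_t(x)$. A point $x$ is {\it regular} if $X(x)\ne0$, and a {\it singularity} otherwise.

\begin{Definition}[\cite{WW}]\label{def-exp}
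{\rm A compact invariant set $\Lambda$ is {\it rescaling expansive} if to each $\epsilon>0$ there corresponds $\delta>0$ with the following property. Whenever $x,y\in\Lambda$ and an increasing continuous $\theta:\mathbb R\to\mathbb R$ satisfy
\begin{equation}\label{shadow}
d(x_t,\varphi_{\theta(t)}(y))\le\delta\|X(x_t)\|\quad\text{for all }t\in\mathbb R,
\end{equation}
one has $\varphi_{\theta(t)}(y)\in\varphi_{[-\epsilon,\epsilon]}(x_t)$ for all $t\in\mathbb R$.}
\end{Definition}

Next we recall the multisingular hyperbolicity of Bonatti-da Luz \cite{BL}, in the form used in \cite{WW}. For a unit vector $e\in T_xM$, let $N_e\subset T_xM$ be its orthogonal complement and put $\Phi^\#_t(e)=\Phi_t(e)/\|\Phi_t(e)\|$. Composing $\Phi_t$ with the orthogonal projection gives maps $\psi_t:N_e\to N_{\Phi^\#_t(e)}$, which form the {\it extended linear Poincar\'e flow} \cite{LGW}. For a compact invariant set $\Lambda$, let $\tilde\Lambda$ be the closure of the set of vectors $X(x)/\|X(x)\|$ with $x\in\Lambda$ regular.

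A {\it cocycle} is a continuous positive function $h_t(e)$ of $(e,t)\in\tilde\Lambda\times\mathbb R$ with $h_{s+t}(e)=h_s(e)h_t(\Phi^\#_s(e))$. It is {\it pragmatical} if, for an isolating neighborhood $U$ of some singularity,
$$
h_t(e)=\begin{cases}\|\Phi_t(e)\|&\text{when $x\in U$ and $x_t\in U$,}\\ 1&\text{when $x\notin U$ and $x_t\notin U$,}\end{cases}
$$
where $x$ is the base point of $e$. Finite products of pragmatical cocycles whose neighborhoods $U$ are disjoint are called {\it reparametrizing cocycles}.

\begin{Definition}\label{def-msh}
{\rm A compact invariant set $\Lambda$ is {\it multisingular hyperbolic} if there are a $\psi_t$-invariant splitting $N_e=\Delta^s(e)\oplus\Delta^u(e)$ over $\tilde\Lambda$, reparametrizing cocycles $h^s,h^u$, and constants $C>1$, $\lambda>0$ such that, for all $e\in\tilde\Lambda$ and $t>0$,

(1) $\|\psi_t|_{\Delta^s(e)}\|\cdot\|\psi_{-t}|_{\Delta^u(\Phi^\#_t(e))}\|<Ce^{-\lambda t}$;

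(2) $h^s_t(e)\,\|\psi_t|_{\Delta^s(e)}\|<Ce^{-\lambda t}$;

(3) $h^u_{-t}(e)\,\|\psi_{-t}|_{\Delta^u(e)}\|<Ce^{-\lambda t}$.}
\end{Definition}

We need these objects only for $e=X(x)/\|X(x)\|$ with $x$ regular, and then write $N_x$, $\Delta^s(x)$, $\Delta^u(x)$ and $h_t(x)$. Because $\Phi_t(X(x))=X(x_t)$, the map $\psi_t$ sends $N_x$ to $N_{x_t}$. It is the usual linear Poincar\'e flow.

Our aim is a short proof of the main theorem of \cite{WW}.

\vskip 0.2cm

\nt{\bf Theorem A} (Wen-Wen){\bf .} {\it Every multisingular hyperbolic set $\Lambda$ of $X$ is rescaling expansive. More precisely, there is $\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$, and if $x\in\Lambda$, $y\in M$ and a continuous function $\theta:\mathbb R\to\mathbb R$ satisfy \eqref{shadow} with $\delta=\epsilon/3$, then $\varphi_{\theta(t)}(y)\in\varphi_{[-\epsilon,\epsilon]}(x_t)$ for all $t\in\mathbb R$.}

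\vskip 0.2cm

In \cite{WW} the function $\theta$ is also assumed increasing, which we do not need. For equivalent forms of Definition \ref{def-exp} see Wen-Yu \cite{WY}. The generic converse \cite[Theorem B]{WW} is a separate argument, which uses Theorem A only through its statement, and we do not revisit it.

We know of two earlier routes to the rescaled expansiveness of these sets. The proof in \cite{WW} begins with a flowbox theorem at the scale $\|X(x)\|$. From it are derived a control of $\theta$ and the equicontinuity, at that scale, of the derivatives of the sectional Poincar\'e maps. These maps are then extended by bump functions and conjugated by a specially constructed sequence of weights, and the theorem follows from the contraction principle in a space of sequences. The second route passes through a stronger property. Pacifico-Yang-Yang-Zheng \cite{PYYZ} proved that multisingular hyperbolic sets, as defined in \cite{CLYZ}, are Komuro expansive. Rojas-Wen-Yang \cite{RWY}, improving on Artigue \cite{A}, proved that Komuro expansiveness implies rescaled expansiveness. This route uses the same flowboxes and sectional maps, and also fake foliations and an analysis near the singularities.

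The proof below is shorter for two reasons. First, the non-compactness of the set of regular points causes no difficulty if one never constructs a map between sections. All we need about the flow is a first-order expansion (Lemma \ref{taylor}) in which nothing is divided by $\|X\|$, so that it follows from the compactness of $M$. Applied three times, it controls $\theta$, produces a normal displacement from one orbit to the other, and shows that this displacement almost follows $\psi_t$. Secondly, the two cocycles need not be merged into a single hyperbolic operator. Either the unstable or the stable component of the displacement is the larger one, and accordingly we use only $h^u$ in the future or only $h^s$ in the past.

Several ingredients are borrowed. From \cite{WW} we keep the plan of comparing the orbits on normal sections at equally spaced times, and the observation that a reparametrizing cocycle is bounded along each regular orbit. The continuity argument that ends Lemma \ref{drift} is familiar for flows without singularities, see for instance \cite[Section 2.2]{A}. Invariant cones are classical \cite[Section 6.2]{KH}. They are used to prove expansiveness of Anosov diffeomorphisms in \cite{LMRY}, and stable and unstable lengths are compared along fake foliations in \cite{PYYZ}. No result of these papers is used in our proof of Theorem A.

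\section{Time-reparametrizations}

Sections 2 and 3 involve no hyperbolicity. In both of them we fix $T>0$ and $0<\eta\le1/4$, and put
$$K=K(T)=\max\{\|\Phi_t|_{T_xM}\|:x\in M,\ |t|\le T\}\ge1.$$
Thus $\|\psi_t\|\le K$ and $\|X(x_t)\|\le K\|X(x)\|$ for $|t|\le T$. Let $\rho$ be the injectivity radius of $M$. When $d(x,z)<\rho$, the vector $\exp_x^{-1}(z)$ is defined and has length $d(x,z)$. For small $v\in T_xM$ and $s\in\mathbb R$, we read the flow near $x_t$ back in $T_xM$ by setting
$$G_{x,t}(v,s)=\Phi_{-t}\circ\exp_{x_t}^{-1}\circ\,\varphi_{t+s}\circ\exp_x(v).$$

\begin{Lemma}\label{taylor}
There is $r\in(0,\rho)$ such that, for all $x\in M$, $|t|\le T$, $\|v\|\le r$ and $|s|\le r$, the vector $G_{x,t}(v,s)$ is defined and
\begin{equation}\label{expansion}
\|G_{x,t}(v,s)-v-sX(x)\|\le\eta\,(\|v\|+\|sX(x)\|).
\end{equation}
\end{Lemma}

\begin{proof}
Write $G=G_{x,t}$. Near the compact subset $\{v=0,\ s=0\}$ of $TM\times[-T,T]\times\mathbb R$, the map $G$ is defined and $C^1$ in $(v,s)$, and $D_vG$ is continuous in all the variables. On that subset $G=0$ and $D_vG=id$. Hence there is $r\in(0,\rho)$, independent of $x$ and $t$, such that $\|D_vG-id\|\le\eta$ for $\|v\|,|s|\le r$. Since $X(x_{t+s})=\Phi_{t+s}(X(x))$, the chain rule gives
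$$\partial_sG(0,s)=D_vG(0,s)\,X(x).$$
The mean value inequality now yields
$$\|G(0,s)-sX(x)\|\le\eta\|sX(x)\|,\qquad\|G(v,s)-G(0,s)-v\|\le\eta\|v\|.$$
Adding these gives \eqref{expansion}.
\end{proof}

Put
\begin{equation}\label{delta0}
\delta_0=\frac{r}{7K^2+2\max\|X\|}.
\end{equation}
Until the end of Section 3, {\it we assume that $x$ is regular, $y\in M$, $\theta:\mathbb R\to\mathbb R$ is continuous, and \eqref{shadow} holds with some $0<\delta\le\delta_0$.} For every $t_0$ the triple $x_{t_0}$, $y$, $\theta(t_0+\cdot)$ satisfies the same assumption, so we are free to shift the origin of time. Let
$$v_0=\exp_x^{-1}(\varphi_{\theta(0)}(y)),\qquad g(t)=\theta(t)-\theta(0)-t.$$
Then $\|v_0\|\le\delta\|X(x)\|\le r$. The function $g$ measures how far $\theta$ is from a translation.

\begin{Lemma}\label{drift}
$|g(t)|\le3K^2\delta$ for $|t|\le T$.
\end{Lemma}

\begin{proof}
Suppose $|t|\le T$ and $|g(t)|\le r$. By \eqref{shadow}, the vector
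$$G_{x,t}(v_0,g(t))=\Phi_{-t}\big(\exp_{x_t}^{-1}(\varphi_{\theta(t)}(y))\big)$$
has norm at most $K^2\delta\|X(x)\|$. So \eqref{expansion} gives $|g(t)|\le K^2\delta+\delta+\frac14(\delta+|g(t)|)$, and therefore $|g(t)|\le3K^2\delta$. Thus, on $[-T,T]$, the continuous function $|g|$ takes no value in the nonempty interval $(3K^2\delta,r]$. As $g(0)=0$, the lemma follows.
\end{proof}

\section{Normal displacements}

We slide $\varphi_{\theta(t)}(y)$ along its orbit until its displacement from $x_t$ is normal to the flow. Any such choice will do: it need not be unique, nor continuous in $t$.

\begin{Proposition}\label{normal}
There are numbers $\tau(t)$ and vectors $w(t)\in N_{x_t}$ such that, for all $t\in\mathbb R$,
\begin{enumerate}
\item $\varphi_{\theta(t)+\tau(t)}(y)=\exp_{x_t}(w(t))$, with $|\tau(t)|\le2\delta$ and $\|w(t)\|\le2\delta\|X(x_t)\|$;
\item $\|w(t\pm T)-\psi_{\pm T}(w(t))\|\le4K\eta\,\|w(t)\|$.
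\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Shifting time, we may take $t=0$. For $|s|\le2\delta$, \eqref{expansion} gives
$$\|G_{x,0}(v_0,s)-sX(x)\|\le(\delta+3\eta\delta)\|X(x)\|<2\delta\|X(x)\|.$$
Hence $\langle G_{x,0}(v_0,s),X(x)\rangle$ is negative at $s=-2\delta$ and positive at $s=2\delta$. Let $\tau(0)$ be a zero in between, and put $w(0)=G_{x,0}(v_0,\tau(0))\in N_x$. Then $\exp_x(w(0))=\varphi_{\theta(0)+\tau(0)}(y)$, and by orthogonality
$$\|w(0)\|\le\|w(0)-\tau(0)X(x)\|\le2\delta\|X(x)\|.$$

(2) We show that (1) implies (2). Shifting time, it is enough to prove
$$\|w(0)-\psi_{-t}(w(t))\|\le4K\eta\,\|w(t)\|\quad\text{for }t=\pm T.$$
Put $s=g(t)+\tau(t)-\tau(0)$. By Lemma \ref{drift} and \eqref{delta0}, we have $|s|\le7K^2\delta\le r$ and $\|w(0)\|,\|w(t)\|\le r$. By (1), $\varphi_{t+s}(\exp_x(w(0)))=\exp_{x_t}(w(t))$. Hence
\begin{equation}\label{pullback}
\Phi_{-t}(w(t))=G_{x,t}(w(0),s)=w(0)+sX(x)+\zeta,
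\end{equation}
where, by \eqref{expansion} and because $w(0)\perp X(x)$,
$$\|\zeta\|\le2\eta\,\|w(0)+sX(x)\|\le2\eta\,(K\|w(t)\|+\|\zeta\|).$$
As $2\eta\le1/2$, we get $\|\zeta\|\le4K\eta\|w(t)\|$. Projecting \eqref{pullback} orthogonally to $N_x$ finishes the proof.
\end{proof}

\section{Proof of Theorem A}

Let $\Lambda$ be as in Definition \ref{def-msh}. It remains to show that the normal displacements along an orbit of $\Lambda$ vanish. The special form of the cocycles enters only through the following fact, noted in \cite[Section 4]{WW}.

\begin{Lemma}\label{bounded}
If $h$ is a reparametrizing cocycle and $x\in\Lambda$ is regular, then $\sup_{t\in\mathbb R}h_t(x)<\infty$.
\end{Lemma}

\begin{proof}
It suffices to treat a pragmatical cocycle, with neighborhood $U$. The quotient $h_t(x)/h_s(x)=h_{t-s}(x_s)$ equals $\|X(x_t)\|/\|X(x_s)\|$ if $x_s,x_t\in U$, and equals $1$ if $x_s,x_t\notin U$. So $h_t(x)$ is a constant multiple of $\|X(x_t)\|$ on $\{t:x_t\in U\}$, and is constant on the complement of this set.
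\end{proof}

Fix $T>0$ with $Ce^{-\lambda T}\le1/4$, and let $K=K(T)$.

\begin{Proposition}\label{cone}
Let $x\in\Lambda$ be regular, and let $w_n\in N_{x_{nT}}$, $n\in\mathbb Z$, be a bounded sequence such that
$$\|w_{n\pm1}-\psi_{\pm T}(w_n)\|\le\frac{\|w_n\|}{24K^3}\quad\text{for all }n.$$
Then $w_0=0$.
\end{Proposition}

\begin{proof}
Write $v=v^s+v^u$ according to $\Delta^s\oplus\Delta^u$, and put $a_n=\|w_n^s\|$, $b_n=\|w_n^u\|$. Suppose $w_0\ne0$. Reversing time preserves the hypothesis and exchanges the roles of $(\Delta^s,h^s)$ and $(\Delta^u,h^u)$ in Definition \ref{def-msh}. So we may assume $a_0\le b_0$, and then $b_0>0$.

Let $m_n=\|\psi_{-T}|_{\Delta^u(x_{(n+1)T})}\|^{-1}\ge1/K$. Items (1) and (3) of Definition \ref{def-msh}, with the identity $h^u_{-T}(x_{(n+1)T})=1/h^u_T(x_{nT})$, give for $v\in N_{x_{nT}}$
\begin{equation}\label{rates}
\|\psi_T(v^u)\|\ge m_n\|v^u\|,\qquad\|\psi_T(v^s)\|\le\tfrac14m_n\|v^s\|,\qquad h^u_T(x_{nT})\,m_n\ge4.
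\end{equation}
In particular $\|v^u\|-\frac14\|v^s\|\le\|\psi_T(v)\|/m_n\le K^2\|v\|$. Together with $\|v^s\|\le\|v\|+\|v^u\|$, this bounds both components, for every $n$:
\begin{equation}\label{angle}
\|v^u\|\le2K^2\|v\|,\qquad\|v^s\|\le3K^2\|v\|.
\end{equation}

Suppose $a_n\le b_n$. Then $\|w_n\|\le2b_n$, so by \eqref{angle} each component of $w_{n+1}-\psi_T(w_n)$ has norm at most $b_n/(4K)\le\frac14m_nb_n$. Now \eqref{rates} gives
$$a_{n+1}\le\tfrac12m_nb_n\le\tfrac34m_nb_n\le b_{n+1}.$$
By induction these inequalities hold for all $n\ge0$. Hence $h^u_T(x_{nT})\,b_{n+1}\ge3b_n$, and by the cocycle relation
$$h^u_{nT}(x)\,b_n\ge3^nb_0\quad\text{for all }n\ge0.$$
But the left side is bounded, by Lemma \ref{bounded} and \eqref{angle}. This is a contradiction.
\end{proof}

\nt{\bf Proof of Theorem A}. With $T$ and $K$ as above, let $\eta=1/(96K^4)$, take $\delta_0$ from \eqref{delta0}, and put $\epsilon_0=3\delta_0$. Let $0<\epsilon\le\epsilon_0$, and let $x\in\Lambda$, $y\in M$ and a continuous $\theta$ satisfy \eqref{shadow} with $\delta=\epsilon/3$.

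If $x$ is a singularity, \eqref{shadow} says that $\varphi_{\theta(t)}(y)=x_t$, and we are done. If $x$ is regular, take $\tau$ and $w$ from Proposition \ref{normal}. For each $t\in\mathbb R$ the sequence $w_n=w(t+nT)$ is bounded, and since $4K\eta=1/(24K^3)$, Proposition \ref{cone} applies to it at the point $x_t$. So $w(t)=0$, that is,
$$\varphi_{\theta(t)}(y)=\varphi_{-\tau(t)}(x_t),\qquad|\tau(t)|\le2\delta\le\epsilon.$$
This is the second assertion of the theorem. The first follows on taking $\delta=\min\{\epsilon,\epsilon_0\}/3$ in Definition \ref{def-exp}. \qed

\vskip 0.2cm

\nt{\bf Remark 1.} Once $w(t)=0$ is known, \eqref{expansion} applied to $G_{x_t,0}$ gives $|\tau(t)|\le\delta(1+\eta)/(1-\eta)$. Since $\eta$ may be decreased at the cost of decreasing $\epsilon_0$, Theorem A holds with $\epsilon/\kappa$ in place of $\epsilon/3$, for any fixed $\kappa>1$.

\vskip 0.2cm

\nt{\bf Remark 2.} We used only the estimates of Definition \ref{def-msh} at regular points, the cocycle relation, and the conclusion of Lemma \ref{bounded}. So the proof also covers the {\it naive multisingular hyperbolic sets} of \cite[Section 4]{WW}. These include the singular hyperbolic sets, for which, up to reversing time, one takes $h^s\equiv1$ and $h^u_t(x)=\|X(x_t)\|/\|X(x)\|$ (see \cite[Proposition 4.3]{WW}).

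\end{document}
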